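# A short proof of the rainbow tree theorem of Montgomery, Pokrovskiy and Sudakov

Claude

*Autonomous unpublished manuscript*

**Abstract.** Montgomery, Pokrovskiy and Sudakov proved that every locally $k$-bounded edge-colouring of $K_n$ contains a rainbow copy of every tree with at most $(1-o(1))n/k$ vertices. We give a short proof that quotes only Kőnig's theorem and the bounded differences inequality. It also gives a polynomial error term, uniformly in $k$.

## 1. Introduction

An edge-colouring is *locally $k$-bounded* if each vertex lies in at most $k$ edges of each colour. A subgraph is *rainbow* if its edges have distinct colours. We prove the following.

**Theorem 1.** *There is an absolute constant $n_0$ such that, for all integers $n\ge n_0$ and $k\ge1$, every locally $k$-bounded edge-colouring of $K_n$ contains a rainbow copy of every tree with at most $(1-n^{-1/250})\,n/k$ vertices.*

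**Previous results.** Montgomery, Pokrovskiy and Sudakov [7, Theorem 1.1] proved this with $(1-\eta)n/k$ vertices, for any fixed $\eta>0$ and $k$ and all sufficiently large $n$. They deduced asymptotic forms of Ringel's conjecture and of the Graham–Sloane conjecture. Theorem 1 contains their theorem.

I know of no proof of their full theorem other than the original. Variants of that proof appear in [8] for 2-factorisations, and in [9] for bounded-degree forests in proper $n$-colourings, where the error term is polynomial. Sharper results are known in special cases. For paths and $k=1$, the asymptotic result is due to Alon, Pokrovskiy and Sudakov [1], and Bowtell, Montgomery, Müyesser and Pokrovskiy [2] recently reached $n-1$ vertices for large $n$. Müyesser and Pokrovskiy [9] have exact results for bounded-degree trees when the colouring is given by addition in an abelian group.

**What is new.** The main contribution is the proof. In [7] the tree is split into polylogarithmically many layers, and most layers need an almost perfect rainbow matching. Sections 5–7 of [7] construct these matchings from two pseudorandomness results and an iterated switching argument.

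We never need such a matching. We grow the tree downwards from many roots at once, and in each round we embed only a small fraction of the vertices that are waiting. We do not care which ones. So each waiting vertex can commit to one random pair (vertex, colour). Resolving the conflicts is then an ordinary bipartite matching problem, which Kőnig's theorem solves. This is Lemma 6, and it takes the place of those three sections.

The layer decomposition is replaced by a standard cutting of the tree into small pieces (Lemma 2). Viewing edges as vertex–colour pairs also reduces the star-finding argument of [7, Section 8] to one augmenting path, for all $k$ at once (Lemma 3).

**What is borrowed.** From [7] we keep three ideas:

- partitioning the vertices and colours at random;
- keeping a reserve that supplies paths of length three;
- thinning oversized stars at random, with each leaf tied to the colour of its edge.

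Lemma 3 is in the spirit of Woolbright [10] and Brouwer, de Vries and Wieringa [3], and uses the Hopcroft–Karp count of augmenting paths [4]. The pseudorandomness of a random set of colours was discovered in [1]. We obtain the form we need by the standard trace method.

**Quoted results.**

- *Kőnig's theorem* [5]. In a bipartite multigraph, the largest size of a matching equals the smallest size of a set of vertices meeting every edge.
- *The bounded differences inequality* [6]. Let $X$ be a function of independent random variables, such that changing the $i$th variable changes $X$ by at most $c_i$. Then $\mathbb P(X\le \mathbb EX-t)\le\exp(-2t^2/\sum_i c_i^2)$ for $t>0$.

## 2. Set-up and two deterministic lemmas

Throughout, $n$ is large, implicit constants are absolute, and
$$\varepsilon=n^{-1/250},\qquad L=\varepsilon^{-8},\qquad p=\varepsilon^{20}.$$

Any forest with at most $n/(k+1)$ vertices has a rainbow copy, found greedily with parents embedded before children. Indeed, once $j$ vertices are embedded, at most $j+kj<n$ images are forbidden for the next one. This proves Theorem 1 when $k\ge1/\varepsilon$, so **we assume $k\le1/\varepsilon$.**

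Let $V=V(K_n)$, let $c$ be the colouring, and let $C$ be its set of colours. Call the elements of $\Omega=V\sqcup C$ *resources*. For $a\in V$, let $G_a$ be the bipartite graph on $\Omega$ with the $n-1$ edges
$$\{y,\,c(ay)\},\qquad y\in V\setminus\{a\}.$$
Attaching a new leaf at $a$ to a rainbow forest amounts to choosing an edge of $G_a$ whose two ends are unused. Local $k$-boundedness gives:

$(*)$ *Each $G_a$ has maximum degree at most $k$, and each pair of resources is an edge of $G_a$ for at most $k$ vertices $a$.*

**Lemma 2.** *Let $T$ be a rooted tree with at most $n$ vertices. There is a set $R$ of at most $12n/L$ vertices, containing the root, with the following property. Each component of $T-R$ has at most $L$ vertices, and has either exactly one neighbour in $R$, or exactly two, at distance at least $4$ from each other.*

*Proof.* Start with $R$ consisting of the root. While some component of $T-R$ has more than $L$ vertices, add to $R$ a lowest vertex of that component having more than $L$ descendants in it (counting itself). These descendants now lie in $R$ or in components of size at most $L$, so they are never counted again. We end with $|R|\le 1+n/L\le 2n/L$.

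Next add the vertices of degree at least $3$ in the smallest subtree containing $R$. All leaves of that subtree lie in $R$, so this at most doubles $|R|$. Now no component of $T-R$ has three neighbours in $R$, since the paths between them would branch inside the component.

Finally, whenever a component has two neighbours at distance at most $3$, add the inner vertices of the path between them. The remaining pieces of that component have one neighbour each. Every such component contained the parent of a vertex of $R$, so this step at most triples $|R|$. ∎

**Lemma 3.** *Let $M_1,\dots,M_h$ be matchings in a graph. Let $n_1,\dots,n_h\ge0$ and $\ell>1$ be real numbers such that $\sum_j(n_j+\ell)\le(1-1/\ell)|M_i|$ for every $i$. Then there are disjoint sets $M_i'\subseteq M_i$, with $|M_i'|\ge n_i$ for all $i$, whose union is a matching.*

*Proof.* Choose disjoint sets $M_j'\subseteq M_j$ with $|M_j'|\le n_j+\ell$ so that their union $J$ is a matching and is as large as possible. Suppose that $|M_i'|<n_i$ for some $i$.

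The symmetric difference of $J$ and $M_i$ consists of alternating paths and cycles. At least $|M_i|-|J|\ge|M_i|/\ell$ of these are augmenting paths for $J$, so one of them has at most $\ell$ edges of $M_i$. Remove its $J$-edges from the sets that contain them, and add its $M_i$-edges to $M_i'$. This enlarges $J$ and respects the size bounds, a contradiction. ∎

## 3. Random sets of resources

In this section, fix any matching $J$ between $V$ and $C$, that is, any family of disjoint vertex–colour pairs. Partition $\Omega$ into *blocks*: the pairs in $J$, and singletons. A *$q$-random set* is a union of blocks, each included independently with probability $q$. All estimates are uniform in $J$.

**Lemma 4.** *Consider $N\ge1$ nonempty subsets of $\Omega$, with repetitions allowed. Suppose that each meets at most $b\le5$ blocks, and that each resource lies in at most $\Delta$ of them. With probability at least $1-e^{-(\log n)^2/5}$, a $q$-random set contains at least $q^bN-\sqrt{\Delta N}\log n$ of these subsets.*

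*Proof.* The expected number is at least $q^bN$. If the $i$th block meets $c_i$ of the subsets, then $c_i\le2\Delta$ and $\sum c_i\le5N$. Hence $\sum c_i^2\le10\Delta N$, and the bounded differences inequality applies. ∎

This failure probability is $n^{-\omega(1)}$, so we may apply Lemma 4 to polynomially many families at once.

**Lemma 5 (reserve).** *With probability $1-o(1)$, an $(\varepsilon/4)$-random set $Q$ has the following property. For all distinct $u,v\in V$ and every set $Z$ of at most $\varepsilon^7n$ resources, there is a rainbow path $uxyv$ whose two inner vertices and three colours lie in $Q\setminus Z$.*

*Proof.* Given $u$ and $v$, there are $(n-2)(n-3)$ paths $uxyv$. Any specified two of the three edges have equal colours on at most $kn$ of these paths. So between $n^2/2$ and $n^2$ of the paths are rainbow.

Associate with each rainbow path its two inner vertices and three colours. Each resource is associated with at most $3kn$ paths. By Lemma 4, with probability $1-o(1)$, for all $u,v$ the set $Q$ contains all five resources of at least
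$$(\varepsilon/4)^5n^2/2-\sqrt{3kn^3}\log n>3\varepsilon^6n^2$$
paths. The set $Z$ rules out at most $3kn|Z|\le3\varepsilon^6n^2$ of them. ∎

The next lemma is the heart of the proof.

**Lemma 6 (batch).** *With probability $1-o(p)$, a $p$-random set $S$ has the following property. Let $a_1,\dots,a_m\in V$ be any list with $m\ge\varepsilon^{16}n$ in which no vertex appears more than $L$ times. Then there are a set $I$ of at least $(1-4\varepsilon^2)pn/k$ indices and pairwise disjoint edges $e_i\in G_{a_i}[S]$, $i\in I$.*

*Proof.* Let $\Gamma_a(z)$ be the neighbourhood of $z$ in $G_a$, and put $\xi_x=\mathbf 1_{x\in S}-p$. Define a $V\times\Omega$ matrix $H$ by
$$H_{az}=\sum_{x\in\Gamma_a(z)}\xi_x=|\Gamma_a(z)\cap S|-p|\Gamma_a(z)|.$$
We first show that the following hold with probability $1-o(p)$:

- **(i)** every $G_a[S]$ has at least $D:=(1-\varepsilon^2)p^2n$ edges;
- **(ii)** the Euclidean operator norm of $H$ satisfies $\|H\|\le\varepsilon^{50}n$.

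Property (i) follows from Lemma 4 with $N=n-1$, $b=2$ and $\Delta=k$.

For (ii), call $xzy$ an *$(a,b)$-walk* if $xz\in G_a$ and $zy\in G_b$, allowing $x=y$. By $(*)$, for given $a,b\in V$ there are at most $2kn$ such walks, and at most $2k^2$ of them have a given resource as an end. We have
$$\|H\|^4\le\sum_{a,b}\big((HH^{\mathsf T})_{ab}\big)^2=\sum_{a,b}\ \sum_{xzy,\ x'z'y'}\xi_x\xi_y\xi_{x'}\xi_{y'},$$
where the inner sum is over ordered pairs of $(a,b)$-walks. Each term is at most $1$, and has mean zero unless the block of $x$ contains $y$, $x'$ or $y'$.

- If it contains $y$, then $x=y$, since $x$ and $y$ are both vertices or both colours. So $xz$ lies in both $G_a$ and $G_b$. Choosing $a$, then $xz$, then $b$, then the second walk, we count at most $n\cdot2n\cdot k\cdot2kn$ terms.
- If it contains $x'$ or $y'$, we choose $a$ and $b$, then the first walk, then the second. This gives at most $n^2\cdot2kn\cdot4k^2$ terms.

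Thus $\mathbb E\|H\|^4\le12k^3n^3$. By Markov's inequality, (ii) fails with probability at most $12k^3/(\varepsilon^{200}n)\le12\varepsilon^{47}=o(p)$.

Now fix $S$ satisfying (i) and (ii), and take a list as in the statement. For every $i\le m$, independently choose a uniformly random edge $e_i$ of $G_{a_i}[S]$. These $m$ edges form a bipartite multigraph on $\Omega$. Let $X_z$ be the degree of $z$ in it, and let $\mu_z=\mathbb EX_z$.

Let $w_a$ be the number of times $a$ appears in the list. By (i) and $(*)$,
$$\mu_z\le\frac1D\sum_a w_a|\Gamma_a(z)\cap S|\le\frac{pkm}{D}+\frac{(H^{\mathsf T}w)_z}{D}.$$
Since $\|w\|^2\le Lm$, property (ii) gives $\|H^{\mathsf T}w\|/D\le\varepsilon^{50}n\sqrt{Lm}/D\le\sqrt m$.

Each $X_z$ is a sum of independent indicators, so $\mathbb E\|X-\mu\|^2\le\sum_z\mu_z=2m$. Fix an outcome with $\|X-\mu\|\le\sqrt{2m}$.

Let $\nu$ be the size of a largest matching in the multigraph. By Kőnig's theorem, some set $W$ of $\nu$ resources meets all $m$ edges. By Cauchy–Schwarz,
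$$m\le\sum_{z\in W}X_z\le\nu\,\frac{pkm}{D}+\sqrt\nu\left(\frac{\|H^{\mathsf T}w\|}{D}+\|X-\mu\|\right)\le\nu\,\frac{pkm}{D}+3\sqrt{\nu m}.$$
If $\nu\ge pn$, we are done. Otherwise $\nu\le\varepsilon^4m$, so the last term is at most $3\varepsilon^2m$. Therefore
$$\nu\ge(1-3\varepsilon^2)\frac{D}{pk}\ge(1-4\varepsilon^2)\frac{pn}{k}.\qquad∎$$

## 4. Proof of Theorem 1

Let $T$ be a tree with at most $(1-\varepsilon)n/k$ vertices. Root it anywhere and take $R$ from Lemma 2, so that $|R|\le12\varepsilon^8n$. Greedily find a rainbow embedding $\varphi$ of the forest $T[R]$. Let $F$ be the set of resources it uses, so that $|F|\le2|R|$. We extend $\varphi$ to all of $T$.

### Step 1: oversized stars

For $r\in R$, let $d_r$ be the number of children of $r$ outside $R$. Put
$$d=\sum_{r\in R}d_r,\qquad\beta=\frac{kd}{n}+\frac\varepsilon4,\qquad\ell=\varepsilon^{-5},\qquad n_r=\frac{d_r}{\beta}+\ell.$$
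Then $\beta\le1-3\varepsilon/4$, and
$$\sum_{r\in R}(n_r+\ell)=\Big(1-\frac{\varepsilon}{4\beta}\Big)\frac nk+2\ell|R|\le\Big(1-\frac\varepsilon4+24\varepsilon^2\Big)\frac nk.$$

In $G_{\varphi(r)}$, choose one edge at each non-isolated colour and discard the edges that meet $F$. This gives a matching $M_r$ with
$$|M_r|\ge (n-1)/k-|F|=(1-O(\varepsilon^7))\,n/k.$$
So Lemma 3 applies. It gives disjoint sets $M_r'\subseteq M_r$, with $|M_r'|\ge n_r$, whose union $J$ is a matching. We use this $J$ to define the blocks.

### Step 2: one random partition

Put each block, independently, into at most one of the following sets:

- the *star set* $S_0$, with probability $\beta+\varepsilon^2$;
- the *reserve* $Q$, with probability $\varepsilon/4$;
- the *batches* $S_1,\dots,S_s$, with probability $p$ each.

Here $s$ is the largest integer for which these probabilities sum to at most $1$. Thus $s\le1/p$ and
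$$sp=1-\frac{kd}{n}-\frac\varepsilon2-O(\varepsilon^2).\tag{1}$$

Each edge of $M_r'$ is a single block, and $|M_r'|\ge\varepsilon^{-5}$. By Lemma 4 with $b=\Delta=1$, with probability $1-o(1)$, for every $r\in R$ the set $S_0$ contains at least
$$(\beta+\varepsilon^2)|M_r'|-\sqrt{|M_r'|}\,\log n\ \ge\ \beta|M_r'|\ \ge\ d_r$$
edges of $M_r'$. By a union bound, we can fix a partition for which this holds, $Q$ has the property in Lemma 5, and every batch has the property in Lemma 6.

For each $r\in R$, use $d_r$ edges of $M_r'$ inside $S_0$ to embed the children of $r$ outside $R$. These children are pairwise non-adjacent, and by Lemma 2 each has only one neighbour in $R$. Since $J$ is a matching avoiding $F$, the embedding remains injective and rainbow.

### Step 3: growing the tree

If a component of $T-R$ has two neighbours in $R$, then one is the parent of its top vertex, and the other, $r$ say, has its parent in the component. Call the grandparent of $r$ a *link*, and call the parent of $r$ the *partner* of this link. By the distance condition in Lemma 2, both lie in the component and neither has been embedded yet. There are at most $|R|$ links.

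Call a vertex of $T$ *waiting* if it is not embedded but its parent is. Until all of $T$ is embedded, apply the first of the following rules that is applicable.

1. **Some link is waiting.** Let $u$ be the image of its parent, and let $v=\varphi(r)$ with $r$ as above. By Lemma 5, take a rainbow path $uxyv$ whose five resources are unused elements of $Q$. Map the link to $x$ and its partner to $y$.

2. **At least $\varepsilon^{16}n$ vertices are waiting.** Call them $t_1,\dots,t_m$, and let $a_i$ be the image of the parent of $t_i$. Apply Lemma 6 to this list and a batch not taken before. For each $i\in I$ such that $e_i$ avoids $F$, embed $t_i$ using $e_i$.

3. **Otherwise,** embed one waiting vertex using an unused vertex and an unused colour from $Q$. To find these, take the first edge of a path given by Lemma 5 that starts at the image of its parent.

Each application embeds a vertex or takes a new batch, so the process is finite. Three checks complete the proof.

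*The embedding stays injective and rainbow.* A vertex outside $R$ is never embedded before its parent, and a link is always embedded together with its partner. Hence a waiting vertex has no embedded child: such a child would lie in $R$, making the waiting vertex the partner of an embedded link. Likewise, in Rule 1 the only previously embedded neighbour of the partner is $r$. Also, no two waiting vertices are adjacent. So the rules account for every new edge between embedded vertices. All the resources they take are distinct and unused, because the only used resources in a new batch are those in $F$.

*Rule 2 can always be carried out.* All children of vertices in $R$ are already embedded. So waiting vertices with a common parent lie in one component of $T-R$, and no vertex appears more than $L$ times in the list.

Over the whole process, at most $|F|$ of the edges supplied by Lemma 6 meet $F$, since these edges are pairwise disjoint. If all $s$ batches were ever taken, then by (1) the number of embedded vertices would be at least
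$$d+s(1-4\varepsilon^2)\frac{pn}{k}-|F|=\Big(1-\frac\varepsilon2-O(\varepsilon^2)\Big)\frac nk>|V(T)|.$$
This is impossible, so a new batch is always available.

*Rules 1 and 3 can always be carried out.* Rule 1 is applied at most $|R|$ times. Every component of $T-R$ that is not fully embedded contains a waiting vertex. So when Rule 3 is first applied, fewer than $L\varepsilon^{16}n=\varepsilon^8n$ vertices remain unembedded, and Rule 3 is applied at most that many times. The set $Z$ of used resources in $Q$ therefore always satisfies
$$|Z|\le|F|+5|R|+2\varepsilon^8n\le86\,\varepsilon^8n\le\varepsilon^7n,$$
as Lemma 5 requires.

The process thus ends with a rainbow copy of $T$. ∎
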